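\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\fU}{f^{-1}_U}
\newcommand{\fE}{f^{-1}_E}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\pref}{\mathit{pref}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bS}[1]{\boldsymbol{\Sigma}_{#1}}
\newcommand{\bP}[1]{\boldsymbol{\Pi}_{#1}}
\newcommand{\bD}[1]{\boldsymbol{\Delta}_{#1}}
\newcommand{\Cantor}{\{0,1\}^\omega}
\newcommand{\PS}{\textnormal{\textsc{PSpace}}}

\begin{document}

\title{Exact Criteria for Closure Under Temporal Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of temporal properties is closed under causal inference if effects
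from the class only have causes from the class. Carelli, Finkbeiner, and Siber
proved closure of safety, guarantee, and recurrence under three assumptions on
the similarity relation, and gave one relation under which obligation and
persistence are not closed. We give necessary and sufficient conditions for
all five classes, valid for every Borel similarity relation. Obligation turns
out to be closed exactly if recurrence and persistence both are, and closure
of persistence forces closure of reactivity and of all higher Borel classes.
For $\omega$-regular relations and effects, we reduce closure to test effects
built from at most five finite words. Deciding closure is then \PS-complete,
for the five classes and for every nontrivial level of the Wagner hierarchy.
If non-regular effects are admitted, it stays \PS-complete for safety and
guarantee and is undecidable for obligation, recurrence, persistence, and
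reactivity.
\end{abstract}

\begin{IEEEkeywords}
Temporal causality, Borel hierarchy, Wagner hierarchy, automata on infinite
words
\end{IEEEkeywords}

\section{Introduction}

Temporal causality~\cite{Coenen,FFMS} explains a property of an observed
computation, the effect, by a property of its inputs, the cause. Suppose that
a server receives the inputs $\{\mathit{request}\}^\omega$ and fails again and
again. The cause might be ``the first two steps carry a request'', or it might
be ``infinitely many steps carry a request''. The answer is determined by a
similarity relation, which says how far other computations are from the
observed one. The first explanation can be confirmed on a finite prefix and
the second cannot. It therefore matters where a cause lies in the hierarchy of
Manna and Pnueli~\cite{MP}. A class of this hierarchy is \emph{closed under
causal inference} if causes inherit membership in it from their effects.

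\subsection{Closure Under Temporal Causality}

Carelli, Finkbeiner, and Siber~\cite{CFS} express a cause as the universal
preimage of the effect under a set-valued function $f$. Their Universal
Closure Theorem states that safety, guarantee, and recurrence are closed if
$f$ is prefix-continuous, prefix-closed, and prefix-compact. These hypotheses
are not necessary, and they exclude the similarity relation
$\leq^{\mathit{full}}$ of Beutner et al.~\cite{Beutner}. For obligation and
persistence, \cite{CFS} shows failure under one relation. This leaves open for
which relations these two classes are closed.

Our main result, Theorem~\ref{thm:main}, determines for each of the five
classes exactly which Borel functions $f$ preserve it (see
Table~\ref{tab:results}). For safety and guarantee the answers are the two
classical notions of semicontinuity. For the other three classes they are
given by three forbidden configurations, which we call traps. The hardest case
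is persistence. We show that if all disjunctions of one safety and one
guarantee property have persistence causes, then persistence is closed, and so
is every Borel class above it.

\subsection{Complexity of Deciding Closure}

When the similarity relation is given by an automaton, one would like to check
closure automatically. The difficulty is that closure quantifies over effect
automata of unbounded size. We prove that a failure of closure always has a
witness whose shape depends only on the class. This gives a \PS{} algorithm,
which is optimal and covers the whole Wagner hierarchy~\cite{Wagner}, the
finest topological classification of $\omega$-regular properties. For
obligation and the classes above it, the restriction to $\omega$-regular
effects is essential: without it, closure is undecidable.

\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:causality} collect definitions and the
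known results that we use. Section~\ref{sec:closure} proves the criteria, and
Section~\ref{sec:complexity} studies the decision problem.
Sections~\ref{sec:related} and~\ref{sec:summary} discuss earlier work and what
remains open.

\begin{table*}
\caption{Closure of the temporal classes under a Borel function $f$. The last
two columns concern $\omega$-regular $f$
(Theorems~\ref{thm:hard}--\ref{thm:upper}).}
\label{tab:results}
\centering
\begin{tabular}{lllll}
\toprule
\textbf{Class} & \textbf{In \cite{CFS}} &
\textbf{Exact criterion (Thm.~\ref{thm:main})} &
\textbf{Regular effects} & \textbf{All effects}\\
\midrule
Safety & sufficient condition & lower semicontinuity &
\PS-complete & \PS-complete\\
Guarantee & sufficient condition & upper semicontinuity &
\PS-complete & \PS-complete\\
Recurrence & sufficient condition & no continuous $\Inf$-trap &
\PS-complete & undecidable\\
Persistence & counterexample & no continuous or discrete $\Fin$-trap &
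\PS-complete & undecidable\\
Obligation & counterexample & none of the three traps &
\PS-complete & undecidable\\
Reactivity & counterexample & open; closure of persistence suffices &
always closed~\cite{FFMS} & undecidable\\
\bottomrule
\end{tabular}
\end{table*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Properties}

Alphabets are finite unless we say otherwise. We write $x_{(n)}$ for the
prefix of $x$ of length $n$, $\pref(L)$ for the set of finite prefixes of
words in $L$, and $\overline L$ for the complement of $L$. A relation between
words of equal length is identified with a language over the product alphabet.

The space $A^\omega$ carries the topology generated by the \emph{cylinders}
$wA^\omega$, with Borel classes $\bS\xi$, $\bP\xi$, and
$\bD\xi=\bS\xi\cap\bP\xi$ for countable ordinals $\xi\geq1$. As
in~\cite[Thm.~2]{CFS}, \emph{safety} means $\bP1$ (closed), \emph{guarantee}
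$\bS1$ (open), \emph{obligation} $\bD2$, \emph{recurrence} $\bP2$,
\emph{persistence} $\bS2$, and \emph{reactivity} $\bD3$. For $\omega$-regular
languages, this agrees with the definition of obligation and reactivity by
Boolean combinations~\cite{MP}.

A set is \emph{discrete} if each of its points is isolated in it. A discrete
set is open in its closure, so it is a difference of two closed sets. Let
$\Inf\subseteq\Cantor$ consist of the words with infinitely many ones, and let
$\Fin=\overline{\Inf}$. By Baire's theorem, $\Inf\notin\bS2$ and
$\Fin\notin\bP2$.

We use three classical facts. The image of a Borel set under a continuous map
that is injective on it is Borel~\cite[15.1]{Kechris}. A continuous map from a
subset of $A^\omega$ to $B^\omega$ extends continuously to a $\bP2$
set~\cite[3.8]{Kechris}. Finally, if $X_0\subseteq A^\omega$ is nonempty,
countable, and has no isolated point, then some homeomorphism from $\Cantor$
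onto the closure of $X_0$ maps $\Fin$ onto $X_0$ (countable dense homogeneity
of the Cantor set). We also need the following form of Hurewicz's theorem.

\begin{proposition}[Kechris, Louveau, and Woodin~\cite{KLW};
{\cite[21.22]{Kechris}}]\label{prop:klw}
Let $M,M'\subseteq A^\omega$ be disjoint, with $M$ Borel. If no $\bS2$ set
contains $M$ and misses $M'$, then there is a continuous
$\phi:\Cantor\to A^\omega$ with $\phi(\Inf)\subseteq M$ and
$\phi(\Fin)\subseteq M'$.
\end{proposition}

\subsection{Automata}

A language of infinite words is \emph{regular} if it is accepted by a
nondeterministic B\"uchi automaton (NBW). Equivalently, it is definable in
monadic second-order logic, or accepted by a deterministic Muller automaton.
Regular $\bP2$ languages have deterministic B\"uchi automata (DBW).
See~\cite{PP} for these facts. In a game with a regular winning condition, one
player has a finite-state winning strategy~\cite{BL}.

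The \emph{profile} of a nonempty finite word $w$ in an NBW records, for all
states $p,q$, whether $w$ labels a path from $p$ to $q$, and whether it labels
such a path that enters an accepting state. Profiles form a finite semigroup.
A \emph{code} is a morphism that maps all letters to nonempty words of one
common length. It need not be injective.

\subsection{The Wagner Hierarchy}

For pairs of languages, we write $(K_0,K_1)\preceq(K_0',K_1')$ if a continuous
map between the underlying spaces sends $K_0$ into $K_0'$ and $K_1$ into
$K_1'$. Here a single language $L$ stands for $(L,\overline L)$. The
\emph{Wagner class} of a regular language $L$ consists of all regular
$M\preceq L$. The regular safety, guarantee, recurrence, and persistence
properties form four such classes.

A \emph{flower tree} $T$ is a finite rooted tree in which each node $t$
carries a nonempty interval $\{\iota_t,\dots,m_t\}$ of natural numbers. Its
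alphabet $D$ has a letter $a_t$ for entering $t$ and a \emph{petal} $b_{t,i}$
for each $i$ in the interval of $t$. A \emph{tour} is an infinite word
$a_{t_0}z_0\cdots a_{t_h}z_h$, where $t_0,\dots,t_h$ is a path from the root
and $z_j$ consists of petals of $t_j$. Its \emph{type} is $(t_h,i)$, where $i$
is the largest index of a petal that occurs infinitely often. Let $T^+$ and
$T^-$ be the sets of tours with even and odd $i$, respectively. We identify
$T$ with the pair $(T^+,T^-)$. The tours form a closed set, so a continuous
map defined on them extends to $D^\omega$. Raising all indices by one gives
the dual tree $\check T$. We write $T\oplus\check T$ for the union of the two
pairs, told apart by an additional first letter.

\begin{proposition}[Wagner~\cite{Wagner}]\label{prop:wagner}
There are flower trees $T_\gamma$, indexed by the ordinals
$0<\gamma<\omega^\omega$, such that, up to mutual reducibility, the regular
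languages are exactly the pairs $T_\gamma$, $\check T_\gamma$, and
$T_\gamma\oplus\check T_\gamma$. The pairs $T_\gamma$ and $\check T_\gamma$
are incomparable, and $T_\gamma\oplus\check T_\gamma$ reduces to both
$T_\delta$ and $\check T_\delta$ whenever $\gamma<\delta$.
\end{proposition}

The trees are the unfoldings of the canonical word automata in~\cite{Murlak}.
It follows that for every regular $L$ there are one or two \emph{forbidden
trees} such that a regular $M$ satisfies $M\not\preceq L$ iff $T\preceq M$ for
a forbidden tree $T$. For a tree, take its dual. For
$T_\gamma\oplus\check T_\gamma$, take $T_{\gamma+1}$ and
$\check T_{\gamma+1}$.

\section{Temporal Causality}\label{sec:causality}

A \emph{causal setting} consists of a finite-state system $\mathcal T$ with
inputs $I$ and outputs $O$, an observed trace $\pi$ in the closed set
$\mathit{traces}(\mathcal T)\subseteq(2^{I\cup O})^\omega$, and a
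\emph{similarity relation} $\leq_\pi$. The latter is a preorder that compares
traces by their inputs and has $\pi$ as a least element. For example,
$\sigma\leq^{\mathit{subset}}_\pi\rho$ holds if every change that $\sigma$
makes to the inputs of $\pi$ is also made by $\rho$.

Throughout, $X=A^\omega$, $Y=B^\omega$, and $f:X\to\mathcal P(Y)$ has the
graph $R=\{(x,y)\mid y\in f(x)\}$. We call $f$ Borel or regular if $R$ is.
Following~\cite{CFS}, the \emph{universal} and \emph{existential preimages}
are
\begin{align*}
\fU(L)&=\{x\mid f(x)\subseteq L\},\\
\fE(S)&=\{x\mid f(x)\cap S\neq\emptyset\}=\overline{\fU(\overline S)}.
\end{align*}
The first commutes with intersections and the second with unions. All we need
to know about causes is the following.

\begin{lemma}[Finkbeiner et al.~\cite{FFMS}; {\cite[Lem.~1]{CFS}}]
\label{lem:cause}
For $\rho\in(2^I)^\omega$, let
$f(\rho)=\{\sigma\in\mathit{traces}(\mathcal T)\mid\sigma\leq_\pi\rho\}$. An
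effect $E$ has a cause on $\pi$ iff $\fU(E)\neq\emptyset$, and the cause is
then $\fU(E)$.
\end{lemma}

\begin{definition}
A class $\Gamma$ is \textbf{closed} under $f$ if $\fU(E)\in\Gamma$ for all
$E\subseteq Y$ in $\Gamma$. It is \textbf{regularly closed} if this holds for
all regular $E\subseteq Y$ in $\Gamma$.
\end{definition}

For the function of Lemma~\ref{lem:cause} and a class containing $\emptyset$,
this is closure under causal inference. That function is Borel if $\leq_\pi$
is. If $\pi$ is a lasso and the similarity relation is given by an NBW, a
product construction gives an NBW of polynomial size for its graph.

\section{Closure Under Causal Inference}\label{sec:closure}

We state the criteria in Section~\ref{sec:formulation} and prove them in
Section~\ref{sec:topology}. Section~\ref{sec:regular} gives their counterparts
for regular effects.

\subsection{Linguistic Formulation}\label{sec:formulation}

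The first level of the hierarchy is governed by two classical
notions~\cite{Choquet,Michael}.

\begin{definition}
The function $f$ is \textbf{lower semicontinuous} if for all $x$ and
$w\in\pref(f(x))$ there is an $m$ such that $x'_{(m)}=x_{(m)}$ implies
$w\in\pref(f(x'))$. It is \textbf{upper semicontinuous} if, whenever
$x_n\to x$ and $y_n\in f(x_n)\setminus f(x)$ for all $n$, a subsequence of
$(y_n)$ converges to a word in $f(x)$.
\end{definition}

On the second level, the obstacle is a simple set of words that $f(x)$ meets
or misses according to whether $x$ encodes infinitely many ones.

\begin{definition}
Let $Z\in\{\Fin,\Inf\}$. A \textbf{$Z$-trap} consists of a continuous map
$\phi:\Cantor\to X$ and a map $\psi:\Cantor\to Y$ such that
\begin{itemize}
\item $\psi(z)\in f(\phi(z))$ for all $z\in Z$, and
\item $\psi(z')\notin f(\phi(z))$ for all $z\notin Z$ and all $z'$.
\end{itemize}
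The trap is \textbf{continuous} if $\psi$ is continuous, and
\textbf{discrete} if the range of $\psi$ is discrete.
\end{definition}

\begin{theorem}[Exact Closure]\label{thm:main}
For every $f$, over possibly infinite alphabets:
\begin{enumerate}
\item Safety is closed iff $f$ is lower semicontinuous.
\item Guarantee is closed iff $f$ is upper semicontinuous. In this case
recurrence is closed too.
\end{enumerate}
For every Borel $f$ over finite alphabets:
\begin{enumerate}\setcounter{enumi}{2}
\item Recurrence is closed iff there is no continuous $\Inf$-trap.
\item Persistence is closed iff there is neither a continuous nor a discrete
$\Fin$-trap.
\item Obligation is closed iff recurrence and persistence are both closed.
\item If persistence is closed, then so are reactivity, $\bS\xi$ for all
$\xi\geq2$, and $\bP\xi$ for all $\xi\geq3$.
\end{enumerate}
\end{theorem}

Parts 1 and 2 contain the Universal Closure Theorem of~\cite{CFS}. Its
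hypotheses say that $f(x)$ is closed and that, for each $k$, the set of
length-$k$ prefixes of $f(x)$ is finite and locally constant in $x$. Local
constancy gives lower semicontinuity. If $x_n\to x$ and $y_n\in f(x_n)$, then
for each $k$ almost all $y_n$ begin with one of the finitely many length-$k$
prefixes of $f(x)$. A diagonal subsequence therefore converges to a word of
$f(x)$.

\begin{example}
The relation $\sigma\leq_\pi^{\mathit{full}}\rho$ of~\cite{Beutner,FFMS}
strengthens $\leq_\pi^{\mathit{subset}}$: an input that $\sigma$ changes
infinitely often must agree in $\sigma$ and $\rho$ everywhere. In every system
the graph of $f$ is $\bS2$. Projections of $\sigma$-compact sets are
$\sigma$-compact, so recurrence is closed.

Now take one input, no output, all traces, and $\pi=0^\omega$. Then $f(x)$
consists of $x$ and the words of $\Fin$ that are pointwise below $x$. It need
not be closed, so the theorem of~\cite{CFS} does not apply. The set $\fE(S)$
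is the union of $S$ and an open set. Hence safety, obligation, recurrence, and
persistence are closed. Guarantee is not, because $x_n=(110)^n0010^\omega$ and
$y_n=(100)^n0010^\omega$ violate upper semicontinuity.
\end{example}

\begin{corollary}
Among the five classes below reactivity, the only dependencies are that
closure of guarantee implies closure of recurrence, and part~5. Exactly twelve
combinations occur for Borel $f$, and all occur for regular $f$.
\end{corollary}

\begin{proof}
The two rules leave $2\cdot3\cdot2$ combinations. Let $X=Y=\Cantor$. For
$R=\{0^\omega\}\times Y$ only safety fails, and for its complement only
guarantee fails. For the complement of $\Fin\times\{0^\omega\}$, exactly
guarantee, recurrence, and obligation fail. For $\leq^{\mathit{subset}}$ with
one input, exactly persistence and obligation fail~\cite{CFS}. Take a disjoint
union of some of these four relations, tagged by the first two letters of $x$
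and $y$. A class fails for the union iff it fails for one of the parts.
\end{proof}

\begin{remark}
Parts 3 and 4 are false without a definability assumption. Let $R=M\times Y$
for a Bernstein set $M$. Neither class is closed. A trap would map $\Inf$ into
one of $M,\overline M$ and $\Fin$ into the other. The analytic set
$\phi(\Inf)$ would be countable, and so $\Inf$ would be $\bS2$.
\end{remark}

\subsection{Proof via Topology}\label{sec:topology}

Parts 4--6 rest on the next lemma. We look at the places where an existential
preimage is too complex. If $f$ always offers two different values there, we
build a discrete trap. Otherwise $f$ behaves there like a continuous function,
and we build a continuous trap.

\begin{lemma}\label{lem:fork}
Let $f$ be Borel, with neither a continuous nor a discrete $\Fin$-trap. Let
$\Lambda$ be the class of all Borel sets, or $\bP\xi$ with $\xi\geq2$. Then
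$\fE(G)\in\Lambda$ for every $G\in\Lambda$.
\end{lemma}

\begin{proof}
For each $y$, the Borel set $\fE(\{y\})$ is $\bP2$. Otherwise
Proposition~\ref{prop:klw}, applied to its complement, gives a $\Fin$-trap
with constant $\psi$. Hence finite sets have $\bP2$ existential preimages.

Suppose that $M=\fE(G)\notin\Lambda$, and put $Q_0=R\cap(X\times G)$. Let
$\pr$ be the projection to $X$, and write $Q|P=Q\cap(P\times Y)$. Call
$Q\subseteq Q_0$ \emph{small} if $\pr(Q)\subseteq H\subseteq M$ for some
$H\in\Lambda$, and \emph{large} otherwise. Then $Q_0$ is large. Subsets and
finite unions of small sets are small.

Suppose that $P_0,P_1,\dots$ are closed and that each $Q|P_n$ is small, with
witness $H_n$. The set $H^*=\bigcap_n(H_n\cup\overline{P_n})$ is in $\Lambda$,
contains $\pr(Q)$, and satisfies $H^*\cap\bigcup_nP_n\subseteq M$. This has
two consequences.
\begin{itemize}
\item[(a)] If $U$ is a union of cylinders $P_n$ with $Q|P_n$ small, then $Q|U$
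is small, with witness $H^*\cap U$.
\item[(b)] If $Q$ is large and $H\subseteq M$ is $\bP2$, then $Q|P$ is large
for some closed $P$ disjoint from $H$. Indeed, write
$\overline H=\bigcup_nP_n$ with $P_n$ closed. If all $Q|P_n$ were small, then
$H^*\subseteq M$ would show that $Q$ is small.
\end{itemize}
A point of $X\times Y$ is \emph{heavy} for $Q$ if each of its neighborhoods
meets $Q$ in a large set. The heavy points form a closed subset of the closure
of $Q$. A \emph{fork} of $Q$ is a triple $(x,y,y')$ with $y\neq y'$ such that
$(x,y)\in Q$ and $(x,y')$ is heavy for $Q$.

\smallskip
\emph{Step 1: Some large Borel set has no fork.} Assume the opposite. Fix
natural numbers $\nu(n)<n$ for $n\geq1$ such that every natural number occurs
infinitely often. We construct large Borel sets $Q_n$, forks $(x_n,y_n,y_n')$
of $Q_n$, and cylinders $W_n\ni y_n$, such that no $y_j'$ lies in any $W_k$.
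For $n=0$, take any fork of $Q_0$ and a cylinder $W_0\ni y_0$ that avoids
$y_0'$.

Let $n\geq1$ and $j=\nu(n)$. Let $U_n$ be the cylinder given by the first $n$
letters of $x_j$. The clopen set
\[O_n=U_n\times\overline{W_0\cup\dots\cup W_{n-1}}\]
contains $(x_j,y_j')$, so $Q_j\cap O_n$ is large. The set
\[F_n=\fE\big(G\cap\{y_k,y_k'\mid k<n\}\big)\]
is a $\bP2$ subset of $M$. By (b), there is a closed
$P_n\subseteq U_n\setminus F_n$ such that $Q_n=(Q_j\cap O_n)|P_n$ is large.
Choose a fork $(x_n,y_n,y_n')$ of $Q_n$. Both of its points lie in $O_n$, so
$y_n,y_n'\notin W_k$ for $k<n$. Since $y_n\in G\cap f(x_n)$ and
$x_n\notin F_n$, we have $y_n\neq y_k'$ for $k<n$. Also $y_n\neq y'_n$. We can
thus choose $W_n\ni y_n$ avoiding $y_0',\dots,y_n'$.

The set $S=\{y_n\mid n\geq0\}$ is discrete, because $W_n$ contains no $y_k$
with $k>n$. The $x_n$ are distinct, because $x_k\in F_n$ for $k<n$. Each $x_j$
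is the limit of the $x_n$ with $\nu(n)=j$. So $X_0=\{x_n\mid n\geq0\}$ has no
isolated point. Fix $j$ and consider
\[\{x_0,\dots,x_j\}\ \cup\ \bigcup\{P_m\mid m>j\geq\nu(m)\}.\]
This set is closed, since $P_m\subseteq U_m$. It contains $X_0$: iterating
$\nu$ from any $n>j$ reaches an $m$ with $m>j\geq\nu(m)$, and
$Q_n\subseteq Q_m$. None of these $P_m$ meets $\fE(\{y_j\})$. As $j$ was
arbitrary, $f(x)\cap S=\emptyset$ for all $x\notin X_0$ in the closure of
$X_0$. Let $\phi$ be a homeomorphism from $\Cantor$ onto this closure with
$\phi(\Fin)=X_0$. Put $\psi(z)=y_n$ if $\phi(z)=x_n$, and $\psi(z)=y_0$ on
$\Inf$. This is a discrete $\Fin$-trap, a contradiction.

\smallskip
\emph{Step 2: A continuous selection.} Let $Q$ be a large Borel set without a
fork. Let $U$ be the union of all cylinders $P$ with $Q|P$ small. By (a),
$Q'=Q|\overline U$ is large. Put $Z=\pr(Q')$.

Over every $x\in Z$ there is a heavy point of $Q$. Otherwise, by compactness,
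finitely many open sets that meet $Q$ in small sets would cover $P\times Y$
for a cylinder $P\ni x$, and $x$ would be in $U$. Since there is no fork, all
points of $Q$ over $x$ and all heavy points over $x$ are one and the same
point $(x,g(x))$. So $Q'$ is the graph of a function $g:Z\to G$, and this
graph is closed in $Z\times Y$. As $Y$ is compact, $g$ is continuous. Moreover
$Z$ is Borel, because $\pr$ is injective on $Q'$.

If $\Lambda$ is the class of Borel sets, then $Z$ shows that $Q'$ is small, a
contradiction. This proves the lemma for that class. In the remaining case we
may therefore use that $M$ is Borel.

\smallskip
\emph{Step 3: The case $\Lambda=\bP\xi$.} Extend $g$ to a continuous map from
a $\bP2$ set to $Y$, and put $Z'=g^{-1}(G)$ for the extension. Then
$Z\subseteq Z'\in\bP\xi$. If a $\bP2$ set $H\supseteq Z$ missed
$Z'\setminus M$, then $H\cap Z'$ would show that $Q'$ is small. Hence no
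$\bS2$ set contains the Borel set $Z'\setminus M$ and misses $Z$.
Proposition~\ref{prop:klw} gives a continuous $\phi$ with
$\phi(\Inf)\subseteq Z'\setminus M$ and $\phi(\Fin)\subseteq Z$. The map
$\psi=g\circ\phi$ is continuous with range in $G$. For $z\in\Fin$ we have
$\psi(z)\in f(\phi(z))$, and for $z\in\Inf$ the set $f(\phi(z))$ misses $G$.
This is a continuous $\Fin$-trap, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pass to complements and work with $\fE$.

\emph{1)} Lower semicontinuity says precisely that $\fE$ maps cylinders to
open sets.

\emph{2)} Let $f$ be upper semicontinuous and $S$ closed. If $x_n\to x$ and
$y_n\in f(x_n)\cap S$, then either some $y_n$ or the limit of a subsequence
lies in $f(x)\cap S$. So $\fE(S)$ is closed. Conversely, if $x_n\to x$ and
$(y_n)$ violate upper semicontinuity, then the closure $S$ of
$\{y_n\mid n\geq0\}$ misses $f(x)$, and $\fE(S)$ is not closed. Recurrence
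follows because $\fU$ commutes with intersections.

For the other parts, note that the range $S$ of $\psi$ in a $Z$-trap satisfies
\begin{equation}\label{eq:trap}
\phi^{-1}(\fE(S))=Z .
\end{equation}
If the trap is continuous or discrete, then $S\in\bD2$.

\emph{3)} By~\eqref{eq:trap}, a continuous $\Inf$-trap refutes closure.
Conversely, if closure fails, then $M=\fE(S)\notin\bS2$ for some closed $S$,
since $\fE$ commutes with unions. Suppose that a $\bS2$ set $F$ contained
$R\cap(X\times S)$ and missed $\overline M\times S$. Then $M$ would be the
projection of the $\sigma$-compact set $F\cap(X\times S)$, and hence $\bS2$.
So Proposition~\ref{prop:klw} applies to these two sets. The two components of
the resulting map form a continuous $\Inf$-trap.

\emph{4)} and \emph{6)} By~\eqref{eq:trap}, a continuous or discrete
$\Fin$-trap refutes closure of persistence. If there is none, then every
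$\bS\xi$ with $\xi\geq2$ is closed by Lemma~\ref{lem:fork}. For $\xi\geq3$, a
$\bP\xi$ set is a countable intersection of sets from classes $\bS\eta$ with
$2\leq\eta<\xi$. So $\bP\xi$ is closed, and hence so is $\bD3$.

\emph{5)} If $\bS2$ and $\bP2$ are closed, so is their intersection. If one of
them is not, then one of the three traps exists, and~\eqref{eq:trap} refutes
closure of $\bD2$.
\end{proof}

\subsection{Regular Effects}\label{sec:regular}

In this subsection $f$ is regular. We show that regular effects can be
replaced by \emph{test effects}, the complements of the following languages:
\begin{align*}
\text{(I)}\quad& uB^\omega,\\
\text{(II)}\quad& uv^*sr^\omega\cup\{uv^\omega\},\\
\text{(III)}\quad& u\{v,w\}^\omega,\\
\text{(IV)}\quad& u\{v,w\}^*sr^\omega
 \quad\text{with } sr^\omega\notin\{v,w\}^\omega.
\end{align*}
Here $u,v,w,s,r\in B^*$ and $|v|=|w|=|s|=|r|\geq1$. Languages of form (I),
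(II), or (III) are closed. A language of form (IV) is its closure minus
$u\{v,w\}^\omega$. So all test effects are obligation properties.

\begin{theorem}[Regular Closure]\label{thm:tests}
Let $f$ be regular. Each class below is regularly closed iff it contains the
universal preimages of the listed test effects:
\begin{enumerate}
\item safety: form (I);
\item guarantee: form (II);
\item recurrence: form (III);
\item persistence: forms (III) and (IV).
\end{enumerate}
Obligation is regularly closed iff recurrence and persistence both are. For
safety and guarantee, regular closure is equivalent to closure.
\end{theorem}

We need two lemmas, which we state for all flower trees for later use. The
first is a version with words of equal length of the familiar flower
patterns~\cite{Wagner,NW}.

\begin{lemma}\label{lem:code}
If $K_0,K_1$ are regular and $T\preceq(K_0,K_1)$, then there is a code
$\alpha$ with $\alpha(T^+)\subseteq K_0$ and $\alpha(T^-)\subseteq K_1$.
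\end{lemma}

\begin{proof}
Let $g$ be a reduction. Take a deterministic automaton in which membership in
$K_0$ and in $K_1$ depends only on the set of transitions taken infinitely
often. We descend through $T$, keeping a prefix $p$ of a tour and a position
$n$. Initially $p$ is the letter that enters the root, and $n=0$.

At a node $t$, we treat $i=m_t,\dots,\iota_t$ in turn. Let $D_i$ be the set of
petals of $t$ with index at most $i$. For $p'\in pD_i^*$ and $n'\geq n$,
consider the set of transitions that the runs on $g(p'D_i^\omega)$ take at
positions $\geq n'$. Replace $(p,n)$ by a pair $(p',n')$ for which this set
has least size, and call the set $C_{t,i}$. By minimality and continuity,
every word in $pD_i^*$ has a prolongation in $pD_i^*$ that forces any given
transition of $C_{t,i}$ arbitrarily late. Do this for all transitions
cyclically, inserting $b_{t,i}$ each time. This gives a tour $z$ of type
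$(t,i)$ such that the run on $g(z)$ takes exactly the transitions of $C_{t,i}$
infinitely often. In particular $C_{t,i}$ is strongly connected. By
construction, $C_{t,i-1}\subseteq C_{t,i}$.

Next prolong $p$ by petals $b_{t,\iota_t}$ until it determines the transition
at position $n$. The source $q_t$ of this transition lies on $C_{t,\iota_t}$.
Treat each child $t'$ starting from $(pa_{t'},n)$. Then $q_{t'}$ is reachable
from $q_t$.

For each $t$, fix a closed walk at $q_t$ inside $C_{t,\iota_t}$. By repeating
these walks, we may assume that they have a common length $\ell\geq1$. From
the root downwards, move $q_t$ along its walk until it is reached from the
parent's state (for the root, from the initial state) by a nonempty walk whose
length is divisible by $\ell$. Assign that walk to $a_t$. To $b_{t,i}$ assign
a closed walk at $q_t$ that uses exactly $C_{t,i}$, repeated $\ell$ times.
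Pad all assigned walks to the same length by appending the closed walks of
length $\ell$. Their labels define $\alpha$. For every tour $z$ of type
$(t,i)$, the run on $\alpha(z)$ takes exactly $C_{t,i}$ infinitely often,
which proves the lemma.
\end{proof}

The second lemma chooses a word in $f(\alpha(z))$ for every $z\in T^+$, using
a number of building blocks that depends only on $T$. The blocks are indexed
by the transitions of an automaton $\mathcal N_T$. It has one component for
each type $(t,i)$ with $i$ even. If $t_0,\dots,t_h=t$ is the path to $t$, the
component has an initial state $p_{-1}$, states $p_0,\dots,p_{h-1}$, and
states $q_i,\dots,q_{m_t}$. Its transitions are:
\begin{itemize}
\item for $0\leq j<h$, from $p_{j-1}$ to $p_j$ on $a_{t_j}$, and loops at
$p_j$ on all petals of $t_j$;
\item from $p_{h-1}$ to every $q_k$ on $a_t$;
\item loops at $q_k$ on $b_{t,j}$ for all $j\leq k$, and transitions from
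$q_k$ to $q_{k'}$ on $b_{t,k}$ for $i\leq k'<k$.
\end{itemize}
A run is accepting if it takes the $b_{t,i}$-loop at $q_i$ infinitely often.
The component accepts exactly the tours of type $(t,i)$: the state $q_k$
guesses that $k$ is the largest index still to come. Let $\hat D$ be the set
of transitions, $\hat T\subseteq\hat D^\omega$ the set of accepting runs, and
$\lambda:\hat D\to D$ the labeling. Thus $\lambda(\hat T)=T^+$.

Call codes $\alpha:D\to A^\ell$ and $\beta:\hat D\to B^\ell$ \emph{matched} if
$\beta(\rho)\in f(\alpha\lambda(\rho))$ for all $\rho\in\hat T$. We write
$f(\alpha(T^-))$ for the union of the sets $f(\alpha(z))$ with $z\in T^-$.

\begin{lemma}\label{lem:witness}
Let $S\subseteq Y$ be regular. Then $T\preceq\fE(S)$ iff there are matched
codes with
\[\beta(\hat T)\subseteq S\quad\text{and}\quad
S\cap f(\alpha(T^-))=\emptyset.\]
\end{lemma}

\begin{proof}
Given such codes, $\alpha$ is a reduction. For the converse, let $\mathcal B$
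be an NBW for $R\cap(X\times S)$. If we ignore second components, it accepts
$\fE(S)$. Profiles below refer to this reading. By Lemma~\ref{lem:code}, a
code $\alpha_0$ reduces $T$ to $\fE(S)$.

\emph{Idempotent petals.} Choose $N$ such that all $N$-th powers of profiles
are idempotent. Put $v_{t,\iota_t}=\alpha_0(b_{t,\iota_t})^N$ and, for
$k>\iota_t$,
\[v_{t,k}=\big(v_{t,k-1}\,\alpha_0(b_{t,k})\,v_{t,k-1}\big)^N .\]
The profiles $e_{t,k}$ of these words satisfy
\begin{equation}\label{eq:idem}
e_{t,j}e_{t,k}=e_{t,k}e_{t,j}=e_{t,k}\qquad(j\leq k).
\end{equation}
Replace the words by powers, so that each is the $\alpha_0$-image of the same
number $c$ of letters. Write $v_t=v_{t,m_t}$. Define
$\alpha(b_{t,k})=v_{t,k}^3$ and, if $t$ has the parent $t'$,
\[\alpha(a_t)=v_{t'}\,\alpha_0(a_tb_{t,\iota_t}^{c-1})\,v_t .\]
For the root put $\alpha(a_t)=\alpha_0(a_tb_{t,\iota_t}^{c-1})v_tv_t$. Then
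$\alpha$ is a code. The $\alpha$-image of a tour is the $\alpha_0$-image of a
tour of the same type, so $\alpha$ is still a reduction. The profile of
$\alpha(a_t)$ absorbs every $e_{t,k}$ on the right and every $e_{t',k}$ on the
left.

\emph{Hubs.} Fix $t$, and write $p\to_kq$ if $e_{t,k}$ has a path from $p$ to
$q$. A state $o$ is a \emph{$k$-hub} if $o\to_jo$ for all $j\leq k$. We claim
that $p\to_kq$ implies $p\to_ko\to_kq$ for some $k$-hub $o$. Since $e_{t,k}$
equals all its powers, the pigeonhole principle gives a state $o'$ with
$p\to_ko'\to_ko'\to_kq$. This suffices for $k=\iota_t$. Otherwise,
by~\eqref{eq:idem}, the loop factors as $o'\to_kp'\to_{k-1}q'\to_ko'$. By
induction there is a $(k-1)$-hub $o$ between $p'$ and $q'$. Then
$o'\to_ko\to_ko'$, and the claim follows.

\emph{Mapping $\mathcal N_T$ into $\mathcal B$.} Consider the component for
$(t,i)$, and take an accepting run of $\mathcal B$ on the $\alpha$-image of
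\[\Big(\prod_{j<h}a_{t_j}b_{t_j,m_{t_j}}\Big)\,
a_t\,b_{t,m_t}b_{t,m_t-1}\cdots b_{t,i+1}\,b_{t,i}^\omega .\]
Apply the claim to the two end states of each displayed petal before the tail
$b_{t,i}^\omega$. Assign the resulting hubs to $p_0,\dots,p_{h-1}$ and
$q_{m_t},\dots,q_{i+1}$. In the tail, some state $o'$ recurs at block
boundaries with an accepting visit in between. Apply the claim to $o'\to_io'$
and assign the hub to $q_i$. This hub has an accepting $e_{t,i}$-loop, through
$o'$.

By~\eqref{eq:idem} and absorption, every transition $\tau$ of $\mathcal N_T$
is now mirrored by a path of $\mathcal B$ between the assigned states that
reads $\alpha\lambda(\tau)$. Here $p_{-1}$ is assigned the first state of the
run, and for the accepting loop we choose an accepting path. Let $\beta(\tau)$
be the second component of the label of this path. For $\rho\in\hat T$, the
automaton $\mathcal B$ accepts $(\alpha\lambda(\rho),\beta(\rho))$. So the
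codes are matched and $\beta(\hat T)\subseteq S$. The remaining condition
holds because $\alpha$ is a reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Each class contains its test effects, so the tests are necessary. We show that
a failure of regular closure leads to a failed test. In cases 1 and 2 we show
this for any failure of closure.

\emph{1)} Open sets are unions of cylinders.

\emph{2)} If guarantee is not closed, then Theorem~\ref{thm:main} and
compactness give a pair $(x,y)$ with $y\notin f(x)$ in the closure of
$K=R\setminus(X\times f(x))$. The set of such pairs is definable in monadic
second-order logic, so we may choose $(x,y)$ ultimately periodic. Then $K$ is
regular. Let $T$ have a root with interval $\{1\}$ and one child with interval
$\{0\}$. A sequence in $K$ that converges to $(x,y)$ shows that
$T\preceq(K,\{(x,y)\})$. Lemma~\ref{lem:code} gives pairs
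$(x_n,uv^nsr^\omega)\in K$ with $x_n\to x$ and $uv^\omega=y$. The
corresponding language of form (II) meets every $f(x_n)$ but not $f(x)$.

In the next two cases $T$ has one node and two petals. For $z\in\Cantor$, let
$x(z)$ be the $\alpha$-image of the tour that reads the lower petal for each
$0$ and the higher petal for each $1$. Let $\mu$ be the morphism
$0\mapsto v$, $1\mapsto w$.

\emph{3)} Let $S\in\bS2$ be regular with $\fE(S)\notin\bS2$. By
Proposition~\ref{prop:klw}, Lemma~\ref{lem:witness} applies with the interval
$\{1,2\}$. It gives words $u,v,w$ with $u\mu(z)\in S\cap f(x(z))$ for
$z\in\Inf$, while $S\cap f(x(z))=\emptyset$ for $z\in\Fin$. The $\bS2$ set
$\{z\mid u\mu(z)\in S\}$ contains $\Inf$. By Baire's theorem it contains a
cylinder $p\Cantor$. So $S'=u\mu(p)\{v,w\}^\omega\subseteq S$, and
$z\mapsto x(pz)$ reduces $\Inf$ to $\fE(S')$.

\emph{4)} Let $S\in\bP2$ be regular with $\fE(S)\notin\bP2$. Now
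Lemma~\ref{lem:witness} applies with the interval $\{0,1\}$. The runs through
$q_1$ give words $u,v,w,s,r$ with
\[u\mu(z)sr^\omega\in S\cap f(x(z10^\omega))
\quad\text{for all }z\in\{0,1\}^*,\]
while $S\cap f(x(z))=\emptyset$ for $z\in\Inf$. Take a DBW for $S$ with $n$
states. Put $V=v^{n+1}$, $W=v^nw$, and
\[S^\circ=uw\{V,W\}^*v^nsr^\omega\subseteq S.\]
Let $\eta$ be the morphism $0\mapsto0^{n+1}$, $1\mapsto0^n1$. For every $S'$
with $S^\circ\subseteq S'\subseteq S$, the map $z\mapsto x(1\eta(1z))$ reduces
$\Fin$ to $\fE(S')$. It remains to find such an $S'$ of form (III) or (IV).

If $v^nsr^\omega\notin\{V,W\}^\omega$, then $S^\circ$ has form (IV), with the
words $uw,V,W,v^ns,r^{n+1}$. Otherwise $r=v$ and $s\in\{v,w\}$, and we take
$S'=uw\{V,W\}^\omega\supseteq S^\circ$. In this case $S$ contains
$uw\{v,w\}^*v^\omega$. So the DBW accepts $v^\omega$ from every state reached
on $uw\{v,w\}^*$. From such a state it must visit an accepting state while
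reading $v^n$. Hence $S'\subseteq S$.

Finally, a failed test in case 3 or 4 is an obligation property whose
universal preimage is not one. This gives the claim on obligation.
\end{proof}

\section{Complexity}\label{sec:complexity}

The input is now an NBW for the graph of $f$, or a causal setting with a lasso
$\pi$ and an NBW for the similarity relation. The class is fixed.

\subsection{Lower bounds}

Our lower bounds hold for causal settings with a one-state system, by the
following construction. Given $f$, choose $\Sigma=2^I$ large enough to contain
$B$ and distinct letters $c_0,c_1,c_2$, and to admit a surjection
$\theta:\Sigma\to A$, which we apply letterwise. The system has no outputs and
produces all traces, and $\pi=c_0^\omega$. Let $\sigma\leq_\pi\rho$ if
$\sigma\in\{\pi,\rho\}$, or if $\rho=c_1x$ and $\sigma=c_2y$ with
$y\in f(\theta(x))$. This is a partial order, and it has an NBW of polynomial
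size. The cause of an effect $E\ni\pi$ is
\begin{equation}\label{eq:setting}
E\setminus c_1\theta^{-1}(\fE(S)),\quad S=\{y\in Y\mid c_2y\notin E\}.
\end{equation}

\begin{theorem}\label{thm:hard}
Deciding regular closure is \PS-hard for obligation and for every Wagner class
that contains all clopen sets.
\end{theorem}

\begin{proof}
We reduce from NBW universality~\cite{SVW}. Fix a regular language $Z$ outside
the class. For an NBW $\mathcal A$, let $f(x,z)=Y$ if $x\in L(\mathcal A)$ or
$z\notin Z$, and $f(x,z)=\emptyset$ otherwise. If $\mathcal A$ is universal,
then~\eqref{eq:setting} is the intersection of $E$ with a clopen set, and so
stays in the class. Otherwise $Z$ reduces to the cause of the clopen effect
$\overline{c_2\Sigma^\omega}$.
\end{proof}

\begin{theorem}\label{thm:undec}
For each of obligation, recurrence, persistence, and reactivity, it is
undecidable whether the class is closed in a given regular causal setting.
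\end{theorem}

\begin{proof}
From a deterministic Turing machine we compute a regular $f$ with the
following properties. If the machine halts on the empty tape, then
$\fE(S)\in\bD2$ for all $S$. Otherwise $\fE(S)$ is not Borel for some closed
$S$. By~\eqref{eq:setting}, all four classes are closed in the first case, and
none is in the second.

\emph{A relation on finite words.} Write configurations as words padded with
blanks, so that the step relation between words of equal length is regular.
Consider words that consist of configurations, called \emph{cells}, with a
separator $\#$ or $\$$ between neighbors and $\$$ at both ends. An
\emph{interval} is the stretch of positions between two consecutive letters
$\$$. Let $(u,u')\in H$ if:
\begin{itemize}
\item $u$ and $u'$ have equal length and their cells occupy the same
positions;
\item some interval of $u$ contains only initial configurations;
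\item every interval of $u$ contains an interval of $u'$ on which each cell of
$u'$ is the successor of the cell of $u$.
\end{itemize}
This relation is regular. A \emph{ladder} is a sequence $u_1,\dots,u_n$,
$n\geq2$, with $(u_i,u_j)\in H$ for all $i<j$.

Given a ladder, start from an interval of initial configurations of $u_1$ and
apply the third condition to $(u_1,u_2),(u_2,u_3),\dots$. This gives nested
intervals. A cell of the innermost one shows a computation with $n$
configurations. Conversely, let $\kappa_1,\dots,\kappa_n$ be such a
computation, padded to equal length. Use one cell for each tuple
$(h_1,\dots,h_n)$ with $1\leq h_i\leq i$, in lexicographic order. Let $u_i$
carry $\kappa_{h_i}$ in this cell, and let it separate neighboring cells by
$\$$ exactly where $(h_1,\dots,h_i)$ changes. For $i<j$, each interval of
$u_i$ contains an interval of $u_j$ with $h_j=h_i+1$, and $u_i$ has an
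interval with $h_i=1$. So this is a ladder. Thus there are ladders of all
sizes iff the machine does not halt.

\emph{A closed graph.} Let $A$ be the alphabet above together with two new
letters $0,1$, called bits. For $x,x'\in A^\omega$, put $x\sim x'$ if $x=x'$
or the following holds. The two words have bits at the same positions and
first differ at a bit. From there on, the two factors between any two
consecutive bits form a pair in $H$, where the word with $0$ at the first
difference comes first. The relation $\sim$ is regular and symmetric. It is
closed, since every violation shows on a finite prefix.

A \emph{clique} is a set of pairwise related words. The words of an infinite
clique have infinitely many bits. Any $n$ of them, in lexicographic order,
yield a ladder between two sufficiently late bits. So all cliques are finite
if the machine halts. If it does not, choose for each $k\geq1$ a ladder
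$(u_p)_{p\in\{0,1\}^k}$, indexed lexicographically. The words
$z_1u_{z_1}z_2u_{z_1z_2}\cdots$ for $z\in\Cantor$ form a clique $K$ that is
homeomorphic to $\Cantor$.

\emph{The function.} Let $B=A\times\{0,1\}$. Put $(x',z)\in f(x)$ iff
$x\not\sim x'$, or $x=x'$ and $z\in\Inf$. For every $S$ we have
$\fE(S)=U\cup V$, where
\begin{align*}
U&=\{x\mid x\not\sim x'\text{ for some }(x',z)\in S\},\\
V&=\{x\mid (x,z)\in S\text{ for some }z\in\Inf\}.
\end{align*}
The set $U$ is open and $V\setminus U$ is a clique. If the machine halts,
$\fE(S)$ is therefore the union of an open and a finite set. If it does not,
take an analytic non-Borel subset of $K$. Since $\Inf$ is homeomorphic to the
Baire space, this subset is the projection of a relatively closed subset of
$K\times\Inf$~\cite[Sec.~14]{Kechris}. Let $S$ be the closure of the latter in
$K\times\Cantor$. Then $U$ misses $K$, and $\fE(S)\cap K=V$ is the chosen
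non-Borel set.
\end{proof}

\subsection{Upper bounds}

Lemma~\ref{lem:witness} turns the search for an effect into a search for codes
followed by a separation problem. We treat the latter first.

\begin{lemma}\label{lem:sep}
Fix a regular language $L$. Given NBWs for $K_0$ and $K_1$, one can decide in
\PS{} whether $(K_0,K_1)\preceq L$. This holds iff some regular $S\preceq L$
contains $K_0$ and misses $K_1$.
\end{lemma}

\begin{proof}
Consider the Wadge game in which player I spells a word $y$ and player II, who
may pass, spells a word $z$. Player II wins if $z$ is infinite, $y\in K_0$
implies $z\in L$, and $y\in K_1$ implies $z\notin L$. She has a winning
strategy iff $(K_0,K_1)\preceq L$. She then has a finite-state one, and the
preimage of $L$ under it is the required $S$. Conversely, any such $S$ gives a
reduction.

If player I wins, his replies to plays without passes show
$\overline L\preceq(K_0,K_1)$. Suppose that $L$ is equivalent to one of the
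trees $T=T_\gamma$ or $T=\check T_\gamma$. As $\check T\not\preceq T$, we get
that $(K_0,K_1)\preceq L$ iff $\check T\not\preceq(K_0,K_1)$. By
Lemma~\ref{lem:code}, it suffices to search for a code $\alpha$. Guess its
words in parallel, letter by letter, and store only their profiles. The
profiles give NBWs of polynomial size for $\alpha^{-1}(K_0)$ and
$\alpha^{-1}(K_1)$. It remains to check two inclusions, which is in
\PS~\cite{SVW}. Savitch's theorem removes the nondeterminism.

Suppose that $L$ is equivalent to $T\oplus\check T$. The first letter produced
by a reduction depends on a finite prefix of its argument, and reductions on
disjoint cylinders can be combined. So $(K_0,K_1)\preceq L$ iff every infinite
word has a prefix $w$ such that $(w^{-1}K_0,w^{-1}K_1)$ reduces to $T$ or to
$\check T$. This pair depends only on the sets of states reached on $w$.
Failure is thus witnessed by a lasso in the subset construction along which
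both tests always fail, and such a lasso can be guessed in polynomial space.
\end{proof}

\begin{theorem}\label{thm:upper}
Fix Wagner classes $\Gamma$ and $\Gamma'$. Given an NBW for the graph of $f$,
one can decide in \PS{} whether $\fU(E)\in\Gamma'$ for all $E\subseteq Y$ in
$\Gamma$. Regular closure of obligation is in \PS{} as well.
\end{theorem}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the classes of $\overline L$ and
$\overline{L'}$. The answer is negative iff there are a regular $S\preceq L$
and a forbidden tree $T$ of $L'$ with $T\preceq\fE(S)$. By
Lemmas~\ref{lem:witness} and~\ref{lem:sep}, this holds iff for such a tree
there are matched codes $\alpha,\beta$ with
\[(K_0,K_1):=\big(\beta(\hat T),\,f(\alpha(T^-))\big)\preceq L .\]

The length $\ell$ of the codes may be large, so we compress this pair. Let
$\Omega$ be the alphabet whose letters are the distinct words in
$\beta(\hat D)$ and a wildcard $*$. An \emph{instance} of a word over $\Omega$
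arises by replacing each $*$ by some word of $B^\ell$ and concatenating. Let
$\tilde K_0$ be $K_0$, read over $\Omega\setminus\{*\}$. Let $\tilde K_1$
consist of the words that have an instance in $K_1$.

We have $(K_0,K_1)\preceq(\tilde K_0,\tilde K_1)$: cut a word into blocks of
length $\ell$ and replace those outside $\beta(\hat D)$ by $*$. For the
converse reduction, map a word without $*$ to its only instance. Map all words
whose first $*$ follows the prefix $w$ to one fixed word of $wB^\omega$,
chosen in $K_1$ if possible. This map is continuous and sends $\tilde K_0$
into $K_0$ and $\tilde K_1$ into $K_1$.

Now guess the constantly many words $\alpha(d)$ and $\beta(\tau)$ in parallel,
letter by letter. Store only
\begin{itemize}
\item the profile of each pair $(\alpha(d),\beta(\tau))$ in the given NBW,
\item the profile of each $\alpha(d)$ when second components are ignored, and
\item which of the words $\beta(\tau)$ are equal.
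\end{itemize}
This takes polynomial space. With the first item, being matched is an
inclusion between NBWs of polynomial size. The third item determines $\Omega$
and $\tilde K_0$. An NBW of polynomial size for $\tilde K_1$ guesses a tour in
$T^-$ and simulates the given NBW blockwise, using the second item on
wildcards. Lemma~\ref{lem:sep} completes the test.

The claim on obligation follows from Theorem~\ref{thm:tests}.
\end{proof}

By Theorem~\ref{thm:tests}, the \PS{} bounds for safety and guarantee also
apply to closure for all effects. For the other four classes, regular closure
is decidable and closure is not. So there are regular similarity relations
under which these classes are closed for regular effects, but not for all
effects.

\section{Related Work}\label{sec:related}

\paragraph*{Methodology}
Parts 1 and 2 of Theorem~\ref{thm:main} restate classical facts on set-valued
maps~\cite{Choquet,Michael}, and part 3 is a short application of~\cite{KLW}.
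For single-valued maps, preservation of the second Borel level is described by
the theorem of Jayne and Rogers~\cite{JR}. The closest predecessors of
Lemma~\ref{lem:fork} that we know are results of Gao and Kieftenbeld~\cite{GK}
and of Holick\'y and Pol~\cite{HP} on when a continuous image of a completely
metrizable space is completely metrizable. The use of discrete sets as tests
comes from that line of work. Lemma~\ref{lem:fork} concerns arbitrary Borel
relations and all Borel levels.

Flower patterns are due to Wagner~\cite{Wagner} and to Niwi\'nski and
Walukiewicz~\cite{NW}; see also Murlak~\cite{Murlak}. They locate one given
language in the hierarchy, whereas Theorem~\ref{thm:upper} quantifies over all
languages of a class. Sequences like those in form (II) are used to decide
continuity of transducers~\cite{Dave}. Preservation of classes of finite-word
languages by functional transducers is studied in~\cite{CCP}. The gap between
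regular and arbitrary effects is in the spirit of Kuske's result that an
uncountable $\omega$-automatic graph need not have an uncountable regular
clique or anticlique~\cite{Kuske}. For a related undecidability result on
automatic graphs, see~\cite{Color}.

\paragraph*{Causality}
Temporal causes were introduced by Coenen et al.~\cite{Coenen}. Closure was
shown for effects with only next-operators by Beutner et al.~\cite{Beutner}
and for regular effects by Finkbeiner et al.~\cite{FFMS}. The universal
preimage and the question studied here are due to Carelli et al.~\cite{CFS}.
They also bound the size of cause automata, which we do not address. Frenkel
and Rutman Moshe~\cite{Reasons} study sufficient reasons, a different kind of
explanation for reactive systems.

\section{Summary \& Conclusion}\label{sec:summary}

We have replaced the sufficient conditions of the Universal Closure Theorem by
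exact ones.
\begin{enumerate}
\item For every Borel similarity relation, closure of the five classes below
reactivity is characterized by two semicontinuity conditions and three traps.
\item Obligation is closed iff recurrence and persistence are. Closure of
persistence propagates to all higher Borel classes.
\item For regular relations and effects, closure is \PS-complete for the five
classes and for every nontrivial Wagner class.
\item For regular relations and arbitrary effects, safety and guarantee are
the only two of the six classes with a decidable closure problem.
\end{enumerate}
One entry of Table~\ref{tab:results} remains open. For reactivity with
non-regular effects we have a sufficient condition and an undecidability
result, but no exact criterion. We also do not know whether closure of $\bS3$
propagates upwards as closure of $\bS2$ does.

\end{document}
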